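# Dilations of commuting semigroups: a multi-parameter Lumer–Phillips theorem and two thresholds for subordination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that commuting contraction semigroups on Hilbert space have a regular unitary dilation if and only if their generators, bounded or not, are completely dissipative. We also extend Dahya's characterisation by expectation-approximants to all contractive holomorphic approximation schemes. These results answer two questions of Dahya. We then determine when a single subordination forces a dilation. The semigroups $e^{-tA_j^{\alpha_j}}$ have a regular unitary dilation for every commuting contractive family $(e^{-tA_j})$ exactly when $\sum\alpha_j\le1$. For ordinary unitary dilations the condition is on $\sum\alpha_j^2$, with constants independent of the number of semigroups.

## 1. Introduction

Let $T_j(t)=e^{-tA_j}$, $j\in[d]=\{1,\dots,d\}$, be commuting contraction $C_0$-semigroups on a complex Hilbert space $H$, and put $T(t)=\prod_jT_j(t_j)$. A *unitary dilation* of $T$ is a strongly continuous unitary representation $U$ of $\mathbb R^d$, on a space containing $H$, with $T(t)=P_HU(t)|_H$ for $t\in\mathbb R_+^d$. It is *regular* if
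$$T(t^-)^*T(t^+)=P_HU(t)|_H\qquad(t\in\mathbb R^d).$$
Replacing $\mathbb R^d$ by $\mathbb Z^d$ defines (regular) unitary *power dilations* of commuting contractions $C=(C_j)$.

Write $C_F=\prod_{j\in F}C_j$. We call $C$ a *Brehmer tuple* if
$$\beta_K(C):=\sum_{F\subseteq K}(-1)^{|F|}C_F^*C_F\ge0\qquad(K\subseteq[d]).$$
Let $D$ be the space of vectors on which all products of distinct $A_j$ are defined and independent of the order. The generators are *completely dissipative on* $E\subseteq D$ if
$$q_K(\xi):=\sum_{F\subseteq K}\langle A_F\xi,A_{K\setminus F}\xi\rangle\ge0\qquad(\xi\in E,\ K\subseteq[d]).$$

### Previous results

Ptak [Pt] characterised regular dilatability by the Brehmer inequalities for all the tuples $(T_j(t_j))$. Dahya [D1] characterised it by complete dissipativity when the generators are bounded.

The first main theorem of [D2], Theorem 1.5, treats arbitrary generators. It characterises regular dilatability by regular polynomial bounds, and by the regular dilatability of all members of a net of *expectation-approximants* $\mathbb E\,T_j(\theta_t)$, which are subordinated semigroups. Two questions are left open there.

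* Does complete dissipativity on $D$ suffice for unbounded generators (Remark 3.5)?
* Can the Kendall and Post–Widder approximants be used (Remark 3.4)?

Theorem 1.18 of [D2] derives a unitary dilation from locally uniform weak approximability by unitary representations, for certain submonoids of locally compact groups.

Ordinary unitary dilations always exist for $d\le2$ [SF, Sl], but not for $d\ge3$ [D3]. Sufficient conditions are given in [SV]. Le Merdy [LM] showed that commuting bounded analytic contraction semigroups, such as the $e^{-tA_j^{\alpha_j}}$ with $\alpha_j<1$, have a unitary dilation *up to similarity*. See [LR] for recent discrete results of that kind.

### New results

Let $\Pi=\{\operatorname{Re}z>0\}$, and let $\mathcal A$ be the algebra of bounded continuous functions on $\overline\Pi$ that are holomorphic in $\Pi$. An *exponent* is a continuous map $\psi:\overline\Pi\to\overline\Pi$ that is holomorphic in $\Pi$. For exponents $\psi_j$, let $T^\psi$ be the family of semigroups $(e^{-t\psi_j})(A_j)$; the calculus is recalled in §2. Expectation-approximants are of this form, with $\psi_j$ the Laplace exponent of a subordinator.

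**Theorem A.** *The following are equivalent.*

* (a) *$T$ has a regular unitary dilation.*
* (b) *The generators are completely dissipative on $D$.*
* (c) *They are completely dissipative on some subspace $E\subseteq D$ for which $(1+A_1)\cdots(1+A_d)E$ is dense.*
* (d) *The cogenerators $V_j=(1-A_j)(1+A_j)^{-1}$ form a Brehmer tuple.*
* (e) *For some sequence $t_n\downarrow0$, each $(T_1(t_n),\dots,T_d(t_n))$ is a Brehmer tuple.*
* (f) *$(f_j(A_j))$ has a regular unitary power dilation for all $f_j\in\mathcal A$ with $|f_j|\le1$.*
* (g) *$T^\psi$ has a regular unitary dilation for all exponents $\psi_j$.*

Condition (b) answers the first question, and Corollary 3 below answers the second.

A single subordinated family may be dilatable even when $T$ is not. Let $\alpha\in(0,1]^d$. We say that $\psi$ has *type* $\alpha$ if each $\psi_j$ takes values in the closed sector $|\arg z|\le\pi\alpha_j/2$. The basic example is stable subordination, $\psi_j(z)=z^{\alpha_j}$, for which we write $T^{[\alpha]}$.

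**Theorem B.** *If $\|\alpha\|_1\le1$, then $T^\psi$ has a regular unitary dilation for every $T$ and every $\psi$ of type $\alpha$. If $\|\alpha\|_1>1$, there is a $T$ on $\mathbb C^2$ such that $T^{[\alpha]}$ has no regular unitary dilation.*

**Theorem C.** *If $\|\alpha\|_2\le1/150$, then $T^\psi$ has a unitary dilation for every $T$ and every $\psi$ of type $\alpha$. If $\|\alpha\|_2>2$, there is a $T$ on a finite-dimensional space such that $T^{[\alpha]}$ has no unitary dilation.*

No similarity is involved in either theorem. For equal $\alpha_j$, the critical value is exactly $1/d$ for regular dilations and of order $1/\sqrt d$ for ordinary ones. We do not determine the best constant in Theorem C.

Finally, we remove both uniformity and local compactness from the implication of [D2, Theorem 1.18] quoted above. Here dilations are strongly continuous representations of $G$.

**Theorem D.** *Let $M$ be a submonoid of a topological group $G$. Assume that $(M\cap O)(M\cap O)^{-1}$ is a neighbourhood of $e$ whenever $O$ is. Let $T:M\to B(H)$ be a strongly continuous homomorphism which is a pointwise weak operator limit of homomorphisms having unitary dilations. Then $T$ has a unitary dilation.*

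In [D2], $G$ is locally compact and $M\cap O$ has positive Haar measure for every open $O\ni e$. Our hypothesis then holds by the Steinhaus–Weil theorem.

## 2. Preliminaries and proof of Theorem D

We use the unitary dilation of a single contraction or contraction semigroup, and the following classical results.

* **Naimark, Sz.-Nagy** [SF, Theorem I.7.1]. A function $\Phi:G\to B(H)$ with $\Phi(e)=I$ is the compression of a unitary representation if and only if it is positive definite. If $\Phi$ is weakly continuous, the representation can be taken strongly continuous.
* **Brehmer** [SF, Theorem I.9.1]. Commuting contractions have a regular unitary power dilation if and only if they form a Brehmer tuple.
* **Arveson** (see [Pi, Corollary 4.9]). Commuting contractions $C$ have a unitary power dilation if and only if $\|p(C)\|\le\sup_{\mathbb T^d}\|p\|$ for all matrix polynomials $p$.

**Proof of Theorem D.** The approximants extend to contraction-valued positive definite functions on $G$. By Tychonoff's theorem, a subnet of these converges pointwise weakly. The limit is positive definite and extends $T$. It is therefore the compression of a unitary representation $U$, possibly discontinuous.

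For $\xi\in H$ and $m,n\in M$,
$$\|U(m)\xi-\xi\|^2=2\operatorname{Re}\langle\xi-T(m)\xi,\xi\rangle,$$
$$\|U(mn^{-1})\xi-\xi\|\le\|U(m)\xi-\xi\|+\|U(n)\xi-\xi\|.$$
By the hypothesis on $M$, the orbit of $\xi$ is continuous at $e$, hence everywhere. The vectors with continuous orbits form a closed invariant subspace, which thus contains $H$. Restrict $U$ to it. ∎

**The calculus.** Let $e^{-tA}$ be a contraction semigroup with unitary dilation $e^{-itS}$, and let $V$ and $W$ be the respective cogenerators. With $\mu=2e^{-t}dt-\delta_0$ on $\mathbb R_+$,
$$V^n=\int e^{-tA}\,d\mu^{*n}(t),\tag{1}$$
and likewise for $W$. So $W$ is a unitary power dilation of $V$. Put $c_r(v)=(1-rv)/(1+rv)$ for $0<r<1$. By dominated convergence, for $f\in\mathcal A$ the strong limit
$$f(A):=\lim_{r\uparrow1}(f\circ c_r)(V)=P_Hf(iS)|_H\tag{2}$$
exists.

This calculus is multiplicative and contractive, and sends $e^{-tz}$ to $e^{-tA}$. It turns bounded pointwise convergence on $i\mathbb R$ into strong convergence. Hence $T^\psi$ is a commuting family of contraction $C_0$-semigroups. For bounded $A$ with spectrum in $\Pi$, (2) is the Riesz–Dunford calculus.

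The next lemma uses the classical passage to cogenerators [SF, §III.8].

**Lemma 1.** *If $T$ has a (regular) unitary dilation, then $V=(V_j)$ has a (regular) unitary power dilation. If $V$ has a (regular) unitary power dilation, then every $T^\psi$ has a (regular) unitary dilation, and in the regular case* (f) *holds.*

*Proof.* For the first assertion, integrate the dilation identity using (1).

Next let $W$ be a regular unitary power dilation of $V$. For $F\subseteq[d]$ and polynomials $g_j$, hence for all $g_j$ in the disc algebra,
$$\prod_{j\in F}g_j(V_j)^*\prod_{j\notin F}g_j(V_j)=P_H\prod_{j\in F}g_j(W_j)^*\prod_{j\notin F}g_j(W_j)\Big|_H.\tag{3}$$
Given $t\in\mathbb R^d$, take $F=\{j:t_j<0\}$ and $g_j=\exp(-|t_j|\,\psi_j\circ c_r)$. For $\lambda\in\overline\Pi$, the function $s\mapsto e^{-|s|\operatorname{Re}\lambda-is\operatorname{Im}\lambda}$ is positive definite. By the spectral theorem, the right side of (3) is a continuous positive definite function of $t$.

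As $r\uparrow1$, the left side tends weakly to $T^\psi(t^-)^*T^\psi(t^+)$. This function is therefore positive definite. It is also weakly continuous, so $T^\psi$ has a regular unitary dilation. The same argument on $\mathbb Z^d$, with $g_j=(f_j\circ c_r)^{|n_j|}$, gives (f).

If $W$ is only an ordinary dilation, (3) still holds for $F=\emptyset$. The semigroups $\exp(-t\,(\psi_j\circ c_r)(V_j))$ then have a unitary dilation, and Theorem D applies as $r\uparrow1$. ∎

## 3. Proof of Theorem A and consequences

Lemma 1 and Brehmer's theorem give (a)⇒(d), (d)⇒(f) and (d)⇒(g). The choices $\psi_j(z)=z$ and $f_j(z)=e^{-tz}$ give (g)⇒(a) and (f)⇒(e). It remains to prove (b)⇔(c), (b)⇒(d) and (e)⇒(b).

The resolvents $R_j=(1+A_j)^{-1}$ commute, have dense range, and satisfy $A_jR_j=1-R_j$. Thus $A_FR_{[d]}=(1-R)_FR_{[d]\setminus F}$, whatever the order of the factors of $A_F$. Also $\xi=R_{[d]}(1+A)_{[d]}\xi$ for $\xi\in D$. Hence $D=R_{[d]}H$, and $\eta\mapsto q_K(R_{[d]}\eta)$ is continuous on $H$. This proves (b)⇔(c).

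For commuting bounded $C_j$, the operator $\beta_K(C)$ is obtained by applying to $I$ the commuting maps
$$X\mapsto X-C_j^*XC_j=\tfrac12(1+C_j)^*X(1-C_j)+\tfrac12(1-C_j)^*X(1+C_j),\qquad j\in K.$$
Therefore
$$\langle\beta_K(C)\xi,\xi\rangle=2^{-|K|}\sum_{F\subseteq K}\big\langle(1-C)_F(1+C)_{K\setminus F}\,\xi,\ (1+C)_F(1-C)_{K\setminus F}\,\xi\big\rangle.\tag{4}$$

We have $1+V_j=2R_j$ and $1-V_j=2A_jR_j$. So (4) gives $\langle\beta_K(V)\xi,\xi\rangle=2^{|K|}q_K(R_K\xi)$ for $\xi$ in the dense subspace $R_{[d]\setminus K}H$. This proves (b)⇒(d).

As $t\downarrow0$, we have $t^{-1}(1-T_j(t))R_j\to A_jR_j$ and $1+T_j(t)\to2$, strongly and boundedly. So for $\xi\in D$, (4) gives
$$t^{-|K|}\langle\beta_K(T_1(t),\dots,T_d(t))\xi,\xi\rangle\to q_K(\xi).$$
This proves (e)⇒(b). ∎

Contractivity need not be assumed in (b)⇒(a). For any commuting $C_0$-semigroups, $D$ is dense and invariant, hence a core for each generator, and then $q_{\{j\}}\ge0$ makes $T_j$ contractive. In the next result even the existence of the semigroups is part of the conclusion.

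**Corollary 2 (generation).** *Let $E\subseteq H$ be a dense subspace and $A_j:E\to E$ commuting linear maps. Suppose that all $q_K\ge0$ on $E$ and that $(1+A_1)\cdots(1+A_d)E$ is dense. Then the closures of the $-A_j$ generate commuting contraction semigroups with a regular unitary dilation.*

*Proof.* Each $A_j$ is accretive and $(1+A_j)E$ is dense, so the Lumer–Phillips theorem gives contraction semigroups. The resolvents $R_j$ commute on the dense space $(1+A)_{[d]}E$. By (2) the semigroups commute. Now apply (c)⇒(a). ∎

Density of the individual ranges $(1+A_j)E$ is not enough. On $L^2(\mathbb R_+)$ take $A_1=A_2=-d/dx$, so that
$$q_{\{j\}}(\xi)=|\xi(0)|^2,\qquad q_{\{1,2\}}(\xi)=-(|\xi|^2)'(0).$$
Complete dissipativity holds on the invariant core of functions in $C_c^\infty[0,\infty)$ that are constant near $0$. It fails at $(1+2x)e^{-x}\in D$.

General approximants are not semigroups, so we interpret their dilatability at each fixed time.

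**Corollary 3 (approximation schemes).** *For $0\le t\le1$, let $f_{j,n,t}\in\mathcal A$ satisfy $|f_{j,n,t}|\le1$ and $f_{j,n,t}(z)\to e^{-tz}$ on $i\mathbb R$ as $n\to\infty$. Then $T$ has a regular unitary dilation if and only if $(f_{j,n,t_j}(A_j))_j$ has a regular unitary power dilation for all $n$ and all $t_1,\dots,t_d\in[0,1]$.*

*Proof.* Necessity is (f). Conversely, $f_{j,n,t}(A_j)\to T_j(t)$ strongly. The inequalities $\sum_{F\subseteq K}(-1)^{|F|}\|C_F\xi\|^2\ge0$ pass to strong limits of contractions, which gives (e). ∎

This covers the Post–Widder approximants $(1+tA_j/n)^{-n}$, Kendall's approximants $((1-t)I+tT_j(1/n))^n$, and the Crank–Nicolson scheme.

## 4. Proof of Theorem B and the counterexample in Theorem C

Call a bounded operator $A$ *strictly accretive* if $\operatorname{Re}A\ge cI$ for some $c>0$.

**Reduction.** For the positive parts of Theorems B and C, it suffices to treat $T^{[\alpha]}$ with bounded, strictly accretive $A_j$.

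Indeed, let $\psi$ have type $\alpha$. The function $g_{j,r}=\psi_j\circ c_r+1-r$ maps the closed disc to a compact subset of the open sector $|\arg z|<\pi\alpha_j/2$. By the unitary dilation of $V_j$, the commuting operators $A_{j,r}=g_{j,r}^{1/\alpha_j}(V_j)$ are strictly accretive. By (2), $\exp(-tA_{j,r}^{\alpha_j})\to T_j^\psi(t)$ strongly. Ordinary dilatability passes to this limit by Theorem D. Regular dilatability does too, because positive definiteness passes to weak limits.

The following lemma iterates the known accretivity of the geometric mean [Dr, BW].

**Lemma 4.** *If the $A_j$ are commuting and strictly accretive, then $A^s=\prod_jA_j^{s_j}$ is accretive for all $s\in\mathbb R^d$ with $\|s\|_1\le1$.*

*Proof.* For such $s$, the function $z^s$ maps $\Pi^d$ into $\Pi$. For two such vectors $s,s'$, the corresponding scalar identity gives
$$A^{(s+s')/2}=\frac2\pi\int_0^\infty\big(x^2A^{-s}+A^{-s'}\big)^{-1}dx.$$
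Sums and inverses preserve accretivity. So the set of $s$ in the unit ball with $A^s$ accretive is midpoint convex. It is closed and contains the coordinate vectors and their negatives, so it is the whole ball. ∎

**Proof of Theorem B.** Suppose $\|\alpha\|_1\le1$. After the reduction, put $B_j=A_j^{\alpha_j}$. The form $q_K$ of the tuple $B$ is real, by the symmetry $F\leftrightarrow K\setminus F$. With $\eta_F=B_{K\setminus F}\xi$, Lemma 4 gives
$$q_K(\xi)=\sum_{F\subseteq K}\operatorname{Re}\langle B_FB_{K\setminus F}^{-1}\eta_F,\eta_F\rangle\ge0.$$
Theorem A now gives the regular dilation.

Suppose $\|\alpha\|_1>1$. For $x>0$ choose unit vectors $e_\pm\in\mathbb C^2$ with $\langle e_+,e_-\rangle=1/\cosh x$, and define $Ae_\pm=e^{\pm x}e_\pm$. In this basis the form $\operatorname{Re}\langle A\xi,\xi\rangle$ has matrix $\begin{pmatrix}e^x&1\\1&e^{-x}\end{pmatrix}\ge0$, so $A$ is accretive. Take all $A_j=A$. The form $q_{[d]}$ of $(A^{\alpha_j})$ has matrix
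$$2^d\begin{pmatrix}e^{\|\alpha\|_1x}&\kappa\\ \kappa&e^{-\|\alpha\|_1x}\end{pmatrix},\qquad\kappa=\frac{\prod_j\cosh(\alpha_jx)}{\cosh x}.$$
For large $x$ we have $\kappa>1$, and (b) fails. ∎

**The counterexample in Theorem C.** We use a construction of Parrott's type [Pa]. Let $a_j$ be exterior multiplication by the $j$th basis vector on $\bigwedge\mathbb C^d$. Then $\|\sum z_ja_j\|=\|z\|_2$. In the standard basis, $a_j$ is a $2^d\times2^d$ matrix with exactly $2^{d-1}$ nonzero entries, all $\pm1$.

Put $X_j=\begin{pmatrix}0&a_j\\0&0\end{pmatrix}$ and $A_j=1+2X_j$. The $A_j$ are accretive, and they commute because $X_jX_k=0$. Since $A_j^{\alpha_j}=1+2\alpha_jX_j$, the cogenerators of $T^{[\alpha]}$ are $-\alpha_jX_j$.

Suppose $T^{[\alpha]}$ has a unitary dilation. Apply Lemma 1 and Arveson's criterion with $p(z)=\sum\alpha_jz_ja_j$. This gives
$$\|\alpha\|_2\ge\Big\|\sum_j\alpha_j^2\,a_j\otimes a_j\Big\|\ge\tfrac12\|\alpha\|_2^2.$$
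The last step tests on the unit vector $2^{-d/2}\sum_ke_k\otimes e_k$, where $(e_k)$ is the standard basis. Hence $\|\alpha\|_2\le2$. ∎

## 5. The dilation in Theorem C

Assume $\|\alpha\|_2\le1/150$ and that the $A_j$ are bounded and strictly accretive. Put
$$L_j=3\alpha_j\log A_j,\qquad\varepsilon_j=\tfrac{3\pi}2\alpha_j,\qquad\delta^2=\sum_j\varepsilon_j^2\le\tfrac1{900},$$
$$\Omega=\{z\in\mathbb C^d:|\operatorname{Im}z_j|<\varepsilon_j\ \forall j\},\qquad\Sigma=\{z\in\mathbb C^d:|\operatorname{Im}z_j|<\tfrac{3\pi}2\ \forall j\}.$$

**Proposition 5.** *If $f$ is a bounded holomorphic square-matrix-valued function on $\Sigma$ with $\operatorname{Re}f\ge c>0$, then $\operatorname{Re}f(L)\ge0$.*

This implies the theorem. The cogenerators of $T^{[\alpha]}$ are $C_j=-\tanh(L_j/6)$, and $z\mapsto(-\tanh(z_j/6))_j$ maps $\Sigma$ onto $\mathbb D^d$. If $p$ is a square matrix polynomial with $\sup_{\mathbb T^d}\|p\|<1$, compose $(1+p)(1-p)^{-1}$ with this map. Proposition 5 then gives $\|p(C)\|\le1$. Arveson's theorem and Lemma 1 give the dilation.

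To prove the proposition, we introduce a positive operator $Q$ close to $I$ for which $\operatorname{Re}(Qf(L))\ge0$ is automatic. We write $I-Q$ as an average of Gaussian localisations of a small operator. We then bound the contribution of each localisation by $\operatorname{Re}(Qf(L))$, independently of $d$.

Operators on $H$ and scalar matrices act on the two factors of $H\otimes\mathbb C^m$. We omit tensor signs.

### 5.1. Two localisations

The operator $\tanh(L_j/6\alpha_j)=(A_j-1)(A_j+1)^{-1}$ is a contraction with spectrum in $\mathbb D$. Its unitary dilation gives von Neumann's inequality in the form
$$\|\Phi(L_j)\|_{H\otimes E\to H\otimes E'}\le\sup_{|\operatorname{Im}z|<\varepsilon_j}\|\Phi(z)\|\tag{5}$$
for holomorphic $\Phi$ with values in $B(E,E')$, where $E,E'$ are Hilbert spaces.

We also use Agler's hereditary calculus. For $h(z,w)$ holomorphic on $\Omega\times\Omega$, substitute the commuting maps $X\mapsto XL_j$ for $z_j$ and $X\mapsto L_j^*X$ for $w_j$, by iterated Cauchy integrals. This gives a map $X\mapsto h[X]$ on $B(H)$, with *symbol* $h$. The calculus is multiplicative and continuous under locally uniform convergence. The symbol $\overline{a(\bar w)}\,b(z)$ gives $X\mapsto a(L)^*Xb(L)$.

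Let $\Gamma=(\mathbb R+i\pi/2)\cup(\mathbb R-i\pi/2)$. For $\zeta\in\Gamma$ and $t>0$ put
$$k_\zeta(z)=\frac1{2\sqrt\pi}\operatorname{sech}\frac{z-\bar\zeta}2,\qquad\sigma(z)=\frac{\operatorname{sech}z}\pi,\qquad\phi_t(z)=\frac{e^{-z^2/(4t)}}{(2\pi t)^{1/4}},\qquad\gamma_t=\phi_t^2.$$
For $x\in\mathbb R$ and $z=p+i\theta$ with $|\theta|<\pi/2$, direct computation gives
$$\sum_\pm k_{x\pm i\pi/2}(z)\,k_{x\mp i\pi/2}(z)=\sigma(z-x),\tag{6}$$
$$\sum_\pm|k_{x\pm i\pi/2}(z)|^2=\frac{\cosh(p-x)}{\pi(\cosh^2(p-x)-\sin^2\theta)}=\sec\theta\,\operatorname{Re}\sigma(z-x)\ge\sigma(p-x).\tag{7}$$
In $d$ variables, $k_\zeta,\sigma,\phi_t,\gamma_t$ denote the products over the coordinates.

For bounded holomorphic $h$ on $\Sigma$ and $z,w\in\Omega$,
$$\int_{\Gamma^d}h(\zeta)\,k_{\bar\zeta}(w)\,k_\zeta(z)\,|d\zeta|=h(z)\prod_j\operatorname{sech}\frac{z_j-w_j}2.\tag{8}$$
In one variable this is the residue theorem for $h(\zeta)\big/\big(2\sinh\frac{\zeta-z}2\cosh\frac{\zeta-w}2\big)$ on the strip bounded by $\Gamma$. The general case follows by iteration.

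Define completely positive maps
$$\mathcal S(X)=\int_{\Gamma^d}k_\zeta(L)^*Xk_\zeta(L)\,|d\zeta|,\qquad\mathcal G_t(X)=\int_{\mathbb R^d}\phi_t(L-x)^*X\phi_t(L-x)\,dx,$$
and put $Q=\mathcal S(I)$. With $y=z-w$, their symbols are $\prod_j\operatorname{sech}(y_j/2)$ and $\exp(-\sum_jy_j^2/(8t))$. In particular the two maps commute.

In one variable, (8) shows that the column $(k_\zeta(z))_\zeta$ has the row $(k_{\bar\zeta}(z))_\zeta$ as a left inverse. Both have squared norm $\sec(\operatorname{Im}z)$, which is at most $e^{\varepsilon_j^2}$ for $|\operatorname{Im}z|<\varepsilon_j$. Applying (5) to both, one coordinate at a time, gives
$$e^{-\delta^2}I\le Q\le e^{\delta^2}I,\qquad\|\mathcal S\|=\|Q\|\le e^{\delta^2}.\tag{9}$$

### 5.2. Decomposing $I-Q$

Let $\tau$ be the exit time from $(-1,1)$ of standard Brownian motion started at $0$. We use the standard facts
$$\mathbb E\,e^{-\lambda\tau/2}=\frac1{\cosh\sqrt\lambda}\quad(\operatorname{Re}\lambda>-\pi^2/4),\qquad\mathbb P(1/\tau>r)\le2e^{-r/2}.\tag{10}$$

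**Lemma 6.** *There is $Z\in B(H)$ with $\|Z\|\le52\delta^2$ and $I-Q=\mathbb E\,\mathcal G_{1/(4\tau)}(Z)$.*

*Proof.* We begin with a several-variable form of an estimate of Kato [Ka]. For $s\in\mathbb C^d$ and $X=e^{-\bar s\cdot L}$,
$$e^{s\cdot y}[I]=e^{-s\cdot L^*}e^{s\cdot L}=X^*\Big(\prod_jA_j^{6\alpha_j\operatorname{Re}s_j}\Big)X.$$
By Lemma 4, this entire function of $s$ has nonnegative real part when $6\sum\alpha_j|s_j|\le1$. It equals $I$ at $s=0$.

Let $\nu\in\mathbb N_0^d$ with $n=|\nu|\ge1$, and put $r_j=\nu_j/(6n\alpha_j)$. With $dm$ denoting normalised Haar measure and $r\omega=(r_j\omega_j)_j$,
$$\frac{r^\nu}{\nu!}\,y^\nu[I]=2\int_{\mathbb T^d}\bar\omega^\nu\operatorname{Re}\big(e^{(r\omega)\cdot y}[I]\big)\,dm(\omega).$$
The real part is positive and has integral $I$, so the right side has norm at most $2$. Since $\nu_j!\le\nu_j^{\nu_j}$, we get
$$\|y^\nu[I]\|\le2(6n)^n\alpha^\nu.$$
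Expanding the $k$th power, and using $(2k)^{2k}\le e^{2k}(2k)!$ and $(4e/\pi)^2<12$, gives
$$\Big\|\Big(\sum_jy_j^2\Big)^k[I]\Big\|\le2(12k)^{2k}\|\alpha\|_2^{2k}\le2\,(2k)!\,(12\delta^2)^k.$$
Hence the operator
$$Y=\Big(\cosh\sqrt{\textstyle\sum_jy_j^2}\Big)[I]=\sum_{k\ge0}\frac{(\sum_jy_j^2)^k[I]}{(2k)!}$$
satisfies $\|Y-I\|\le24\delta^2/(1-12\delta^2)\le25\delta^2$.

On $\Omega\times\Omega$ we have $\operatorname{Re}\sum y_j^2\ge-4\delta^2$. So (10), applied to the symbols, gives $I=\mathbb E\,\mathcal G_{1/(4\tau)}(Y)$. The integrand's symbol is dominated by the integrable function $e^{2\delta^2\tau}$.

Since $\mathcal S$ commutes with $\mathcal G_t$, the required identity holds with
$$Z=Y-\mathcal S(Y)=(Y-I)-\mathcal S(Y-I)+(I-Q).$$
By (9), $\|Z\|\le25\delta^2(1+e^{\delta^2})+e^{\delta^2}-1\le52\delta^2$. ∎

### 5.3. Comparing the localisations

In this subsection $N$ is a bounded holomorphic $m\times m$ matrix function on $\Sigma$ with $\operatorname{Re}N\ge0$. Put $u(x)=\operatorname{Re}N(x)$ for $x\in\mathbb R^d$.

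**Lemma 7 (dimension-free Harnack inequalities).**

* (i) $\frac12u(\operatorname{Re}\zeta)\le\operatorname{Re}N(\zeta)\le2u(\operatorname{Re}\zeta)$ *for $\zeta\in\Gamma^d$.*
* (ii) $u\le2\,u*\sigma$.
* (iii) $u*\gamma_t\le3e^{t/4}u$ *for all $t>0$.*

*Proof.* Testing on vectors, we may assume that $N$ is scalar.

For (i), apply Harnack's inequality at $\lambda=1$ to $\operatorname{Re}N(\operatorname{Re}\zeta+i\lambda\operatorname{Im}\zeta)$ on the disc $|\lambda|<3$.

For (ii), formula (8) gives $u(x)=\int\operatorname{Re}N(\zeta)\,|k_\zeta(x)|^2|d\zeta|$. Now use (i), and (7) with $\theta=0$.

For (iii), first let $t\le7$. Fix $x$ and write
$$h(\omega)=N(x+6\operatorname{artanh}\omega)=\sum_\nu h_\nu\omega^\nu\qquad(\omega\in\mathbb D^d),$$
with $\operatorname{artanh}$ applied coordinatewise. Let $X_j=\tanh\vartheta_j$, where the $\vartheta_j$ are independent centred Gaussians of variance $t/36$. Then $(u*\gamma_t)(x)=\operatorname{Re}\mathbb E\,h(X)$. The moments $\mu_k=\mathbb EX_1^k$ vanish for odd $k$ and are nonnegative. They satisfy
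$$\sum_{k\ge1}\mu_k=\mathbb E\sinh^2\vartheta_1=\tfrac12(e^{t/18}-1)\le\tfrac14.$$
So for $|\lambda|\le2$, the function $w_\lambda(\omega)=1+2\operatorname{Re}\big(\lambda\sum_{k\ge1}\mu_k\bar\omega^k\big)$ is a probability density on $\mathbb T$. Consequently, for $0<r<1$,
$$\Psi(\lambda)=\int_{\mathbb T^d}h(r\omega)\prod_jw_\lambda(\omega_j)\,dm(\omega)=\sum_\nu h_\nu r^{|\nu|}\prod_{j:\,\nu_j>0}\lambda\mu_{\nu_j}$$
is a polynomial in $\lambda$ with nonnegative real part on $|\lambda|\le2$.

We have $\Psi(0)=N(x)$ and $\Psi(1)=\mathbb E\,h(rX)$. Harnack's inequality gives $\operatorname{Re}\Psi(1)\le3\operatorname{Re}\Psi(0)$. Letting $r\uparrow1$, we obtain $u*\gamma_t\le3u$ on $\mathbb R^d$.

For general $t$, iteration gives $u*\gamma_t\le3^{\lceil t/7\rceil}u\le3e^{t/4}u$. ∎

**Lemma 8.** *For $g\in H\otimes\mathbb C^m$, put $\mathcal E(g)=\operatorname{Re}\langle QN(L)g,g\rangle$. Then $\mathcal E(g)\ge0$, and for all $t>0$,*
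$$\int_{\mathbb R^d}\|u(x)^{1/2}\phi_t(L-x)g\|^2dx\le12\exp\Big(2\delta^2+\frac{\delta^2}{2t}+\frac t4\Big)\,\mathcal E(g).$$

*Proof.* By (8), applied entrywise,
$$\mathcal E(g)=\int_{\Gamma^d}\big\langle\operatorname{Re}N(\zeta)\,k_\zeta(L)g,\ k_\zeta(L)g\big\rangle\,|d\zeta|\ge0.\tag{11}$$

We first work in one variable. Fix $j$ and $s\in\mathbb R$, and let $\rho(z)=\int\gamma_t(x)\sigma(z-x)\,dx$. For $z=p+i\theta$ with $|\theta|<\varepsilon_j$, define holomorphic functions $a(z)\in L^2(\mathbb R)$ and $b(z),\tilde b(z)\in L^2(\Gamma)$ by
$$a(z)(x)=\sigma(s-x)^{1/2}\phi_t(z-x),$$
$$b(z)(\zeta)=\gamma_t(s-\operatorname{Re}\zeta)^{1/2}k_\zeta(z),\qquad\tilde b(z)(\zeta)=\gamma_t(s-\operatorname{Re}\zeta)^{1/2}k_{\bar\zeta}(z).$$
By (6) and (7),
$$\int_\Gamma b(z)\tilde b(z)=\rho(z-s),\qquad\|\tilde b(z)\|^2=\sec\theta\,\operatorname{Re}\rho(z-s)>0,$$
$$\|a(z)\|^2=e^{\theta^2/(2t)}\rho(p-s)\le e^{\theta^2/(2t)}\sec\theta\,\operatorname{Re}\rho(z-s).$$
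Consider the rank-one operator
$$\Phi(z)v=\frac{\int_\Gamma v\,\tilde b(z)}{\rho(z-s)}\;a(z),\qquad v\in L^2(\Gamma).$$
It is holomorphic in $z$, maps $b(z)$ to $a(z)$, and satisfies
$$\|\Phi(z)\|^2\le e^{\theta^2/(2t)}\sec^2\theta\le e^{\varepsilon_j^2(2+1/(2t))}.$$
Since $a(L_j)=\Phi(L_j)b(L_j)$, inequality (5) gives, for every $\eta$,
$$\int_{\mathbb R}\sigma(s-x)\|\phi_t(L_j-x)\eta\|^2dx\le e^{\varepsilon_j^2(2+1/(2t))}\int_\Gamma\gamma_t(s-\operatorname{Re}\zeta)\|k_\zeta(L_j)\eta\|^2|d\zeta|.$$

All functions of $L$ commute, so we may apply this to each coordinate in turn, absorbing the other factors into $\eta$. For $s\in\mathbb R^d$ and $\eta\in H\otimes\mathbb C^m$ we obtain
$$\int_{\mathbb R^d}\sigma(s-x)\|\phi_t(L-x)\eta\|^2dx\le e^{\delta^2(2+1/(2t))}\int_{\Gamma^d}\gamma_t(s-\operatorname{Re}\zeta)\|k_\zeta(L)\eta\|^2|d\zeta|.$$
Take $\eta=u(s)^{1/2}g$ and integrate over $s$. The matrix weight on the left becomes $(u*\sigma)(x)$, and that on the right becomes $(u*\gamma_t)(\operatorname{Re}\zeta)$. By Lemma 7,
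$$(u*\sigma)(x)\ge\tfrac12u(x),\qquad(u*\gamma_t)(\operatorname{Re}\zeta)\le6e^{t/4}\operatorname{Re}N(\zeta).$$
Now use (11). ∎

### 5.4. Proof of Proposition 5

Let $f$ have size $n\times n$. We double it, by a device related to the Cherkaev–Gibiansky transformation [CG]. Put $f^\#(z)=f(\bar z)^*$, and let $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ on $\mathbb C^n\oplus\mathbb C^n$.

Since $\operatorname{Re}(f+f^\#)\ge2c$, the function $f+f^\#$ has a bounded holomorphic inverse on $\Sigma$. So every $v\in\mathbb C^{2n}$ splits uniquely as
$$v=v_++v_-,\qquad v_+=(\xi,f(z)\xi),\qquad v_-=(\eta,-f^\#(z)\eta),$$
and $N(z)v=J(v_+-v_-)$ defines a bounded holomorphic function on $\Sigma$. We have $\langle Jv_+,v_+\rangle\ge0\ge\langle Jv_-,v_-\rangle$, so
$$\operatorname{Re}\langle N(z)v,v\rangle=\langle Jv_+,v_+\rangle-\langle Jv_-,v_-\rangle\ge0.$$
Thus §5.3 applies to $N$.

For real $z=x$ we have $\langle Jv_+,v_-\rangle=0$, so $\langle Jv,v\rangle=\langle Jv_+,v_+\rangle+\langle Jv_-,v_-\rangle$. It follows that $-u(x)\le J\le u(x)$. Hence $J=u(x)^{1/2}K_xu(x)^{1/2}$ with $\|K_x\|\le1$, and
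$$|\langle ZJ\eta,\eta\rangle|\le\|Z\|\,\|u(x)^{1/2}\eta\|^2\qquad(\eta\in H\otimes\mathbb C^{2n},\ x\in\mathbb R^d).\tag{12}$$

Let $\xi\in H\otimes\mathbb C^n$ and $g=(\xi,f(L)\xi)$. The identity $N\binom1f=J\binom1f$ gives $N(L)g=Jg$. Therefore
$$\langle QJg,g\rangle=\mathcal E(g),\qquad\langle Jg,g\rangle=2\operatorname{Re}\langle f(L)\xi,\xi\rangle.$$
Apply Lemma 6, then (12), then Lemma 8 with $t=1/(4\tau)$:
$$|\langle(I-Q)Jg,g\rangle|\le52\delta^2\cdot12e^{2\delta^2}\ \mathbb E\exp\Big(2\delta^2\tau+\frac1{16\tau}\Big)\ \mathcal E(g).$$

By (10),
$$\mathbb E\,e^{4\delta^2\tau}=\sec(\sqrt8\,\delta)<1.01,\qquad\mathbb E\,e^{1/(8\tau)}\le1+\frac14\int_0^\infty e^{-3r/8}dr=\frac53.$$
By Cauchy–Schwarz, the expectation in the previous estimate is less than $1.3$. Since $\delta^2\le1/900$, the coefficient of $\mathcal E(g)$ is at most $52\cdot12\cdot1.01\cdot1.3/900<1$. Hence
$$2\operatorname{Re}\langle f(L)\xi,\xi\rangle=\mathcal E(g)+\langle(I-Q)Jg,g\rangle\ge0.$$
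This proves Proposition 5 and completes the proof of Theorem C. ∎
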